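\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\newcommand{\Af}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\newtheorem{teor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{schol}[lemma]{Scholium}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{$\cH$-cohomologies and algebraic cycles\\
by the projection formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\parbox{3.2in}{\small {\it Contents}\\
0.\,Introduction\quad 1.\,Preliminaries\quad 2.\,Products\quad
3.\,Intersection theory\quad 4.\,Decomposition and homotopy\quad
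5.\,Blow-ups and Chern classes\\
{\it Appendix}\, A.\,Comments\\ {\it References}}
\end{center}

\setcounter{section}{-1}

\section{Introduction}

Bloch and Ogus \cite{BO} showed that the Zariski sheaves $\cH^q(r)$
attached to a duality theory $H^*$ have, on smooth varieties,
resolutions like those of Quillen's $K$-sheaves \cite{Q}. On the model
of $K$-cohomology (see \cite{GRA}, \cite{GIL}, \cite{GIN}),
Barbieri-Viale \cite{BV} proved that the cohomology of these sheaves is
an intersection theory whenever $H^*$ has suitable products. His main
result has three parts. First, on a smooth variety $X$ the cycle class
is multiplicative:
$$\eta(Y)\,\eta(Z)=\eta(Y\cdot Z)\quad\mbox{in }
H^{p+q}_{Y\cap Z}(X,\cH^{p+q}(p+q))$$
for $Y$ and $Z$ of codimensions $p$ and $q$ meeting properly, and
$\bigoplus H^p(X,\cH^p(p))$ is an intersection ring of cycles. Second,
the projective bundle formula holds and gives Chern classes
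$$c_{p,i}:K_i^Z(X)\to H^{p-i}_Z(X,\cH^p(p)).$$
Third, for the blow-up $X'$ of $X$ along a smooth centre $Z$ of
codimension $c$,
$$H^p(X',\cH^q(r))\cong H^p(X,\cH^q(r))\oplus
\bigoplus_{i=0}^{c-2}H^{p-1-i}(Z,\cH^{q-1-i}(r-1-i)).$$

We give a short proof of all three parts, under fewer hypotheses. For
the last two, \cite{BV} assumes that $H^*$ is homotopy invariant and
receives a cycle map from $\Pic$. We assume neither: both follow from
the hypotheses of the first part.

The main change is in the projective bundle formula. In \cite{BV}
homotopy invariance is first carried over from $H^*$ to
$\cH$-cohomology, by noetherian induction and a spectral sequence over
function fields. The later proofs of such formulas that we know, for
cycle modules (see \cite{RO}, \cite{ER}), motives \cite{DE} and
reciprocity sheaves \cite{BRS}, also start from an $\Af^1$- or
$\PP^1$-invariance property; and Kok and Zhou \cite{KZ} deduce their
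formulas from those of \cite{BV}. We replace this stage by one identity.
If $s=[1:s_1:\cdots:s_n]$ is a section of $\pi:\PP^n_S\to S$ and $\xi$ is
the hyperplane class, the projection formula gives
$$s^*b=\pi_*(b\,\xi^n),$$
and the right side does not involve $s$. Over $S=\Af^n_X$, compare the
tautological section with the zero section. The result is that every
class on $\PP^n_X$ is a class from $X$ plus a class from the hyperplane
at infinity. The projective bundle formula follows by induction, and the
blow-up formula by comparing two kernels. The blow-up formula for the
diagonal then identifies the intersection ring of every smooth $X$, with
no moving lemma.

The other change is that $\cH$-cohomology is taken on smooth schemes
only, singular cycles being treated by normalization. One product and
one projection formula then replace the two parallel theories of cap and
cup products in \cite[\S\S4--6]{BV}.

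Several ideas are borrowed. Comparing sections through a transfer is the
mechanism of the rigidity theorems of Suslin \cite{SU} and
Panin--Yagunov \cite{PY}. Applied to the tautological section, it is a
decomposition of the diagonal as in \cite{BS} and \cite{ES}. That a
homotopy property can follow from other axioms was seen by Rost for cycle
modules \cite[Prop.~2.2]{RO}. The argument on $\PP^1$ in
Lemma~\ref{line} is Samuel's \cite{SAM}. The reduction to the diagonal
and to divisors in \S3 is classical, and is also the outline followed in
\cite{BV}.

No result of \cite{BV} is used. Like that paper, we quote the Bloch--Ogus
resolution, the basic properties of Chow groups \cite{FU} and, for the
Chern classes only, Gillet's passage from $BGL$ to $K$-theory.

\section{Preliminaries}

Schemes are separated and of finite type over a perfect field $k$.
Smooth schemes are taken equidimensional.

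\subsection{Duality theories}

Fix a Poincar\'e duality theory with supports $(H^*,H_*)$ in the sense
of \cite[\S1]{BO}, with values in modules over the commutative ring
$\La=H^0(k,0)$. Write $\eta_V$ for the fundamental class of $V$. We
assume the following.
\begin{description}
\item[P1] $\bigoplus H^q(X,r)$ is an associative $\La$-algebra, graded
commutative in $q$ and functorial in $X$.
\item[P2] For $T$ closed in $X$ there is a cap product
$H_n(T,m)\otimes H^q(X,r)\to H_{n-q}(T,m-r)$. It commutes with
restriction to open subsets, and
$$\partial(y\cap a)=\partial y\cap a,\quad
f_*(y\cap f^*a)=f_*y\cap a,\quad
(\eta_X\cap a)\cap b=\eta_X\cap ab.$$
Here $\partial$ is the boundary of a localization sequence, $f$ is a
proper map carrying one closed subset into another, and in the last
formula $X$ is smooth.
\item[P3] $H_n(T,m)=0$ for $n>2\dim T$, and $H^0(X,0)=\La$ for $X$
irreducible. If $f:V\to W$ is a proper surjection of integral schemes of
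equal dimension, then $f_*\eta_V=[k(V):k(W)]\,\eta_W$.
\end{description}
These are part of the definition of an appropriate duality theory in
\cite[\S6.1]{BV}. One more hypothesis is stated in \S\ref{cycles}.

\subsection{The arithmetic resolution}

For a point $x$, let $H_n(x,m)$ be the direct limit of $H_n(U,m)$ over
the non-empty open subsets $U$ of its closure. For $X$ smooth of
dimension $d$ put
$$\cG^p_X(q,r)=\bigoplus_{{\rm codim}\,x=p}i_{x*}H_{2d-p-q}(x,d-r).$$
We quote two facts \cite[Prop.~3.7 and Theorem~4.2]{BO}.
\begin{description}
\item[G1] With the differentials induced by boundary maps, and the
augmentation $a\mapsto\eta_X\cap a$, the complex $\cG^\bullet_X(q,r)$ is
a flasque resolution of $\cH^q_X(r)$.
\item[G2] The sections with support in a closed subset $T$ form, up to
reindexing, the $E^1$-term $G(T)$ of the niveau spectral sequence of
$T$. This complex depends only on $T$. Push-forward in homology makes it
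covariant for proper maps, compatibly with restriction to open subsets.
\end{description}

Let $\cH_X=\bigoplus_{q,r}\cH^q_X(r)$, regarded as a sheaf of
differential graded algebras with $\cH^q_X(r)$ in degree $q$ and zero
differential. It is resolved by $\cG_X=\bigoplus\cG^p_X(q,r)$, graded by
$p+q$. Its hypercohomology with supports is
$$A_T(X)=\bigoplus_{p,q,r}H^p_T(X,\cH^q(r)),\qquad A(X)=A_X(X).$$
Sheaf theory provides localization sequences, associative products
$A_T\otimes A_W\to A_{T\cap W}$, graded commutative in $p+q$, and
multiplicative pull-backs.

By G2, a proper map $f:Y\to X$ of smooth schemes has functorial
push-forwards $f_*:A_S(Y)\to A_T(X)$ for $f(S)\subseteq T$. They raise
each of $p,q,r$ by $\dim X-\dim Y$. If $f$ is a closed embedding and
$T=f(S)$, then $f_*$ is bijective; we call this {\it purity}.

\subsection{Cycle classes}\label{cycles}

Put $A^p_T(X)=H^p_T(X,\cH^p(p))$. These classes have even degree, so they
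are central. By P3 the complex $\cG^\bullet_X(p,p)$ ends with its $p$-th
term, the sheaf of $\La$-cycles of codimension $p$. We get a surjection
$$\eta:\{\La\mbox{-cycles of codimension $p$ in $X$ supported in }T\}
\longrightarrow A^p_T(X)$$
which commutes with push-forward, and $\eta(X)=1$. The quotient of the
cycle group by $\ker\eta$ is the group $C_{d-p}(T;\La)$ of \cite{BV}.

Only points of codimension $p-1$ and $p$ enter into $A^p_T(X)$. So this
group is unchanged when a closed subset of codimension $>p$ is removed
from $X$. If $T$ has pure codimension $p$, it is free on the components
of $T$, and an identity in it can be checked near their generic points.

Our last hypothesis is the following.
\begin{description}
\item[D] Let $f:Y\to X$ be a map of smooth schemes, and $D$ an effective
divisor on $X$ such that $f^*D$ is a divisor. Then
$f^*\eta(D)=\eta(f^*D)$ in $A^1_{f^{-1}D}(Y)$.
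\end{description}
This is implied by conditions (i) and (ii) of \cite[\S6.3]{BV}, which
are assumed there for all three parts of the result.

\begin{rmk}
Our grading fixes the signs. On $H^p(\cH^q)\otimes H^{p'}(\cH^{q'})$ the
product is $(-1)^{qp'}$ times the cup product of ungraded sheaves. To use
the latter, multiply $\eta$ by $(-1)^{p(p-1)/2}$ in codimension $p$ (cf.\
\cite{GRA}).
\end{rmk}

\section{Products}

\subsection{Projection formula}

\begin{lemma}\label{proj}
Let $f:Y\to X$ be a proper map of smooth schemes, $b\in A_S(Y)$,
$a\in A_W(X)$ and $f(S)\subseteq T$. Then
$$f_*(b\cdot f^*a)=f_*b\cdot a\quad\mbox{in }A_{T\cap W}(X).$$
\end{lemma}

\begin{proof}
By the first formula of P2, the cap product defines a map of complexes
$\cG_X\otimes\cH_X\to\cG_X$. By the third, this map extends the
multiplication of $\cH_X$, so it computes the product of $A$. By the
second, the push-forward $f_*\cG_Y\to\cG_X$ commutes with the action of
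$\cH_X$, which acts on the source through $f^*$. This push-forward has
even degree, so no signs arise.

Since $\cG_Y$ is flasque, the hypercohomology of $f_*\cG_Y$ with supports
in $T$ is $A_{f^{-1}T}(Y)$, and $a$ acts on it as multiplication by
$f^*a$. The formula is thus the naturality of cup products in sheaf
cohomology.
\end{proof}

For a closed embedding $i:Y\to X$ of smooth schemes, the case $b=1$ reads
\begin{equation}\label{gysin}
i_*i^*a=\eta(Y)\,a.
\end{equation}

\subsection{Divisors}

\begin{lemma}\label{div}
Let $X$ be smooth, $V\subseteq X$ an integral closed subscheme, and $D$
an effective divisor not containing $V$. Then
$\eta(V)\eta(D)=\eta(D\cdot V)$ in $A_{V\cap D}(X)$.
\end{lemma}

\begin{proof}
Let $p$ be the codimension of $V$, and $\nu:V'\to X$ the finite map given
by the normalization of $V$. The image of the singular locus of $V'$ has
codimension at least $p+2$. The identity lies in $A^{p+1}$, so we may
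remove this image from $X$. As $k$ is perfect, $V'$ is then smooth. By
Lemma~\ref{proj} and D,
$$\eta(V)\eta(D)=\nu_*1\cdot\eta(D)=\nu_*\nu^*\eta(D)
=\eta(\nu_*[\nu^*D]).$$
Finally $\nu_*[\nu^*D]=D\cdot V$ as cycles \cite[Prop.~2.3(c)]{FU}.
\end{proof}

Call divisors $D_1,\dots,D_c$ {\it transversal} if each scheme
$D_1\cap\dots\cap D_i$ is smooth of codimension $i$. For such divisors
the lemma gives
\begin{equation}\label{trans}
\eta(D_1\cap\dots\cap D_c)=\eta(D_1)\cdots\eta(D_c).
\end{equation}
Every smooth closed subscheme of $X$ is locally such an intersection.
Hence so is every integral closed subscheme, near its generic point.

\begin{schol}\label{smooth}
Let $Y$ and $Z$ be integral closed subschemes of a smooth $X$, and
$g:X_1\to X$ a smooth map. Then, with supports in $g^{-1}Y$ and
$Y\times Z$ respectively,
$$g^*\eta(Y)=\eta(g^{-1}Y),\qquad
pr_1^*\eta(Y)\cdot pr_2^*\eta(Z)=\eta(Y\times Z).$$
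\end{schol}

\begin{proof}
Both identities can be checked near the generic points of the supports,
which lie over the generic points of $Y$ and $Z$. So we may suppose that
$Y$ and $Z$ are intersections of transversal divisors. Their pull-backs
are again transversal, and we apply D and (\ref{trans}).
\end{proof}

\section{Intersection theory}

\begin{teor}[Intersection]\label{inter}
Let $Y$ and $Z$ be prime cycles of codimensions $p$ and $q$ which meet
properly on a smooth scheme $X$. Then $\eta(Y)\eta(Z)=\eta(Y\cdot Z)$ in
$A^{p+q}_{Y\cap Z}(X)$.
\end{teor}

\begin{proof}
Let $\Delta$ be the diagonal embedding and $d=\dim X$. By purity it is
enough to prove the identity after applying $\Delta_*$. By
Scholium~\ref{smooth} and (\ref{gysin}),
$$\Delta_*(\eta(Y)\eta(Z))=\Delta_*\Delta^*\eta(Y\times Z)
=\eta(Y\times Z)\,\eta(\Delta X).$$
We may compute near a generic point $w$ of $\Delta(Y\cap Z)$, where
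$\Delta X$ is the intersection of transversal divisors $D_1,\dots,D_d$.
Their equations are a system of parameters of $\cO_{Y\times Z,w}$, so
near $w$ they cut $Y\times Z$ properly one after another. By
(\ref{trans}) and Lemma~\ref{div}, the right side is
$\eta(D_d\cdots D_1\cdot(Y\times Z))$. Near $w$ this cycle is
$\Delta_*(Y\cdot Z)$, by the classical rule computing intersection
multiplicities on the diagonal \cite[Theorem~6.5 and \S\S8.1--8.2]{FU}.
\end{proof}

The statement on intersection rings is Corollary~\ref{ring} below.

\section{Decomposition and homotopy}

\subsection{Line bundles}

\begin{lemma}\label{line}
On smooth schemes, $c_1(\cO(D))=\eta(D)$ defines a natural homomorphism
$c_1:\Pic X\to A^1(X)$. The map $\eta$ factors through
$CH^*(X)\otimes\La$, and $\eta(\alpha)c_1(L)=\eta(c_1(L)\cap\alpha)$.
\end{lemma}

\begin{proof}
We first show that $\eta(0)=\eta(\infty)$ in $A^1(\PP^1)$. A class in the
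first cohomology of a sheaf vanishes locally. So $\eta(0)$ vanishes near
$0$, and equals $\eta(z)$ for a cycle $z$ supported on a finite set $S$
not containing $0$. Choose $h\in k[t]$ vanishing on $S\cap\Af^1$ but not
at $0$, and $N>\deg h$. The map $t^N/h:\PP^1\to\PP^1$ fixes $0$ and sends
$S$ to $\infty$. Pushing forward along it gives $\eta(0)=m\,\eta(\infty)$
with $m\in\La$. Pushing forward to $\Spec k$ gives $m=1$.

A non-zero rational function $\varphi$ on a smooth variety is a map to
$\PP^1$ outside a closed subset of codimension at least $2$, which we may
remove. By D,
$\eta(\dv\varphi)=\varphi^*(\eta(0)-\eta(\infty))=0$. So $c_1$ is well
defined. It is natural by D, because a line bundle is represented by a
divisor avoiding any given point.

Now repeat the proof of Lemma~\ref{div} with $c_1(L)$ in place of
$\eta(D)$. It gives $\eta(V)c_1(L)=\eta(\dv\sigma)$ for every non-zero
rational section $\sigma$ of $L|_V$. This is the last formula, and for
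$L$ trivial it says that $\eta$ respects rational equivalence.
\end{proof}

\subsection{Key Lemma}

On a projective bundle we write $\pi$ for the projection and
$\xi=c_1(\cO(1))$.

\begin{lemma}\label{key}
Let $X$ be smooth and $o=[1:0:\dots:0]$ the zero section of
$\Af^n_X\subset\PP^n_X$. Then $\pi_*\xi^n=1$, and for every
$a\in A(\PP^n_X)$ the class $a-\pi^*o^*a$ vanishes on $\Af^n_X$.
\end{lemma}

\begin{proof}
Let $S$ be smooth and $s=[1:s_1:\dots:s_n]$ a section of $\PP^n_S$. Its
image is the intersection of the transversal hyperplanes $x_i=s_ix_0$, so
it has class $\xi^n$ by (\ref{trans}). By (\ref{gysin}),
\begin{equation}\label{section}
s^*b=\pi_*s_*s^*b=\pi_*(b\,\xi^n)\qquad\mbox{for all }b\in A(\PP^n_S).
\end{equation}
For $b=1$ this is the first claim. It also shows that $s^*b$ is
independent of $s$.

Take $S=\Af^n_X$, and let $b$ be the pull-back of $a$ along
$\PP^n_S\to\PP^n_X$. If the $s_i$ are the coordinates of $\Af^n$, then
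$s^*b=a|_S$. If they are all zero, then $s^*b=(\pi^*o^*a)|_S$.
\end{proof}

\subsection{Projective bundles}

\begin{teor}[Decomposition]\label{deco}
Let $\cE$ be a vector bundle of rank $n+1$ on a smooth scheme $X$, and
$P=\PP(\cE)$ its bundle of lines. Then $(a_i)\mapsto\sum\pi^*a_i\,\xi^i$
is an isomorphism
$$\bigoplus_{i=0}^nH^{p-i}(X,\cH^{q-i}(r-i))\cong H^p(P,\cH^q(r)),$$
and $\pi_*(\sum\pi^*a_i\,\xi^i)=a_n$.
\end{teor}

\begin{proof}
{\it Step 1. (Injectivity).} For $i<n$ the class $\pi_*\xi^i$ lies in a
sheaf cohomology group of negative degree, so it is zero. The class
$\pi_*\xi^n$ is a section of $\cH^0(0)$, and it is locally $1$ by
Lemma~\ref{key}. Lemma~\ref{proj} now gives the formula for $\pi_*$. If
$\sum_{i\le m}\pi^*a_i\,\xi^i=0$ with $m\le n$, multiplying by
$\xi^{n-m}$ and applying $\pi_*$ gives $a_m=0$.

{\it Step 2. (Surjectivity).} Pull-back and multiplication by $\xi$
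commute with Mayer--Vietoris sequences. By the five lemma it is enough to
treat $P=\PP^n_X$. We use induction on $n$, the case $n=0$ being trivial.
Let $j:\PP^{n-1}_X\to\PP^n_X$ be the hyperplane at infinity. By
Lemma~\ref{key}, localization and purity, every $a\in A(P)$ has the form
$\pi^*o^*a+j_*a'$. By induction $a'=j^*a''$ with
$a''=\sum_{i<n}\pi^*a_i\,\xi^i$. By (\ref{gysin}),
$a=\pi^*o^*a+a''\xi$.
\end{proof}

Homotopy invariance is a well-known consequence of such a formula and
purity (cf.\ \cite[Remark~2.6]{AS}). We use it only for the Chern classes.

\begin{schol}[Homotopy]\label{homotopy}
If $X$ is smooth and $V\to X$ is a Zariski locally trivial
$\Af^n$-bundle, then $A(X)\to A(V)$ is bijective.
\end{schol}

\begin{proof}
By Mayer--Vietoris we may take $V=\Af^n_X$. The $A(X)$-linear map $j_*$
sends the basis $1,\dots,\xi^{n-1}$ to $\xi,\dots,\xi^n$. So it is
injective with cokernel $A(X)$, and the localization sequence identifies
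this cokernel with $A(V)$.
\end{proof}

\section{Blow-ups and Chern classes}

\subsection{Blowing up}

Let $f:X'\to X$ be the blow-up of a smooth scheme along a smooth closed
subscheme $Z$ of pure codimension $c\ge1$. Let $j:E\to X'$ be the
exceptional divisor. The projection $g:E\to Z$ is a projective bundle with
fibre $\PP^{c-1}$, and $j^*\cO(E)=\cO(-1)$.

\begin{teor}[Blow-up formula]\label{blow}
The map $(a,(z_i))\mapsto f^*a+j_*\sum g^*z_i\,\xi^i$ is an isomorphism
$$H^p(X,\cH^q(r))\oplus\bigoplus_{i=0}^{c-2}
H^{p-1-i}(Z,\cH^{q-1-i}(r-1-i))\cong H^p(X',\cH^q(r)).$$
It identifies $\ker f_*$ with the summand $a=0$.
\end{teor}

\begin{proof}
Since $f_*1=1$, Lemma~\ref{proj} gives $f_*f^*={\rm id}$. So $f_*$ is
surjective and $A(X')=f^*A(X)\oplus\ker f_*$. By Theorem~\ref{deco},
$g_*$ is surjective with kernel $\bigoplus_{i\le c-2}g^*A(Z)\,\xi^i$.

Put $U=X-Z=X'-E$. By G1 and G2 we have a map of exact sequences of
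complexes
$$\begin{array}{ccccccccc}
0&\to&G(E)&\stackrel{j_*}{\to}&G(X')&\to&G(U)&\to&0\\
&&\downarrow{\scriptstyle g_*}&&\downarrow{\scriptstyle f_*}&&\|&&\\
0&\to&G(Z)&\to&G(X)&\to&G(U)&\to&0.
\end{array}$$
It induces a quasi-isomorphism from the cone of $g_*$ to the cone of
$f_*$. Both maps are surjective on cohomology, so the cohomology of each
cone is, up to a shift, the corresponding kernel. Hence
$j_*:\ker g_*\to\ker f_*$ is bijective.
\end{proof}

\subsection{The intersection ring}

We recall from \cite[Chapters 6 and 8]{FU} that Chow groups are
contravariant on smooth schemes. The pull-back is the inverse image for a
smooth map, and intersection with the divisor for the inclusion of a
divisor. One has $f_*f^*={\rm id}$ for a blow-up, and
$\alpha\cdot\beta=\Delta^*(\alpha\times\beta)$.

\begin{cor}\label{ring}
For every smooth $X$ of dimension $d$, the surjection
$\eta:CH^*(X)\otimes\La\to\bigoplus A^p(X)$ is a ring homomorphism. So the
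intersection product descends to $C_*(X;\La)$, and
$$\eta:\bigoplus C_{d-p}(X;\La)\cong\bigoplus H^p(X,\cH^p(p))$$
is an isomorphism of $\La$-algebras.
\end{cor}

\begin{proof}
By Scholium~\ref{smooth} we need only see that $\eta$ commutes with
$\Delta^*$. We prove this for any closed embedding $i:Z\to X$ of smooth
schemes. Codimension $0$ is clear.

{\it Step 1. (Divisors).} Let $Z$ be a divisor with normal bundle $N$.
For $e\in A(Z)$ we have, in $A_Z(X)$,
$$i_*(i^*i_*e)=\eta(Z)\,i_*e=c_1(\cO(Z))\,i_*e=i_*(c_1(N)\,e).$$
By purity,
\begin{equation}\label{self}
i^*i_*e=c_1(N)\,e.
\end{equation}
Thus $i^*\eta(V)=\eta(i^*V)$ for a prime cycle $V\subseteq Z$, by
Lemma~\ref{line}. For $V\not\subseteq Z$ the same identity follows from
(\ref{gysin}), Lemma~\ref{div} and purity.

{\it Step 2. (General case).} Blow up $Z$. For $\alpha\in CH^*(X)$ put
$$\delta=i^*\eta(\alpha)-\eta(i^*\alpha),\qquad
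b=f^*\eta(\alpha)-\eta(f^*\alpha).$$
The map $\eta$ commutes with $j^*$ by Step~1 and with $g^*$ by
Scholium~\ref{smooth}. As $fj=ig$, we get $j^*b=g^*\delta$. Also
$f_*b=0$, so $b=j_*\sum_{m\le c-2}g^*z_m\,\xi^m$ by Theorem~\ref{blow}. By
(\ref{self}),
$$g^*\delta+\sum_{m=0}^{c-2}g^*z_m\,\xi^{m+1}=0,$$
and Theorem~\ref{deco} gives $\delta=0$.
\end{proof}

\subsection{Chern classes}

As in \cite{BV}, the last step is Gillet's formal construction
\cite[\S2, Definition~2.22]{GIL} (see also \cite[\S\S4--6]{AS}). Its input
is a theory of Chern classes $c_p(\cE)\in H^p(X_\bullet,\cH^p(p))$ for
vector bundles on smooth simplicial schemes: functorial classes which
extend $c_1$ and obey the usual formulas for exact sequences and tensor
products. From the classes of the universal bundles on $B_\bullet GL_n$ it
produces natural maps $K_i^Z(X)\to H^{p-i}_Z(X,\cH^p(p))$. We supply the
input.

\begin{teor}[Chern classes]\label{chern}
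For $X$ smooth and $Z\subseteq X$ closed there is a theory of Chern
classes
$$c_{p,i}:K_i^Z(X)\to H^{p-i}_Z(X,\cH^p(p)),$$
natural in $(X,Z)$ and extending the class $c_1$ of line bundles.
\end{teor}

\begin{proof}
{\it Step 1. (Units).} Since $\eta(0)=\eta(\infty)$, some
$u\in H^0(\Gm,\cH^1(1))$ has boundary $[0]-[\infty]$ on $\PP^1$. After
subtracting a constant, $u$ vanishes at $1$. For a unit $\varphi$ put
$\{\varphi\}=\varphi^*u$. By D, applied as in Lemma~\ref{line}, the
differential of $\cG^\bullet(1,1)$ sends $\{\varphi\}$ to $\dv\varphi$ for
every non-zero rational function $\varphi$.

So the section $\{st\}-\{s\}-\{t\}$ extends from $\Gm^2$ to $\Af^2$. It is
constant by Scholium~\ref{homotopy} and vanishes at $(1,1)$, hence it is
zero. Thus $\{-\}:\cO^*\to\cH^1(1)$ is a homomorphism of sheaves on smooth
schemes. It extends to a map from the divisor resolution of $\cO^*$ to
$\cG^\bullet(1,1)$, so on $H^1$ it induces $c_1$. This defines $c_1$ on
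smooth simplicial schemes.

{\it Step 2. (Grothendieck's construction \cite{GC}).} Let $\cE$ have rank
$n$ on $X_\bullet$. Theorem~\ref{deco} and Scholium~\ref{homotopy} hold
over each term of $X_\bullet$, hence over $X_\bullet$ by the spectral
sequence of a simplicial scheme. Define $c_p(\cE)$ by $c_0=1$ and
$\sum\pi^*c_p(\cE)\,\xi^{n-p}=0$ on $\PP(\cE)$.

The complements of $\PP(\cE'')$ and $\PP(\cE')$ cover
$\PP(\cE'\oplus\cE'')$. They project to $\PP(\cE')$ and $\PP(\cE'')$
compatibly with $\cO(1)$. So the defining polynomial of $\cE'$ vanishes on
the first and that of $\cE''$ on the second, and their product is zero.
This is Whitney's formula for direct sums. An exact sequence splits on its
affine bundle of splittings, so the general case follows from
Scholium~\ref{homotopy}. The tensor product formula follows from the
splitting principle and the additivity of $c_1$.
\end{proof}

\appendix

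\section{Comments}

\subsection{The homotopy axiom}

The coniveau spectral sequence
$H^p(X,\cH^q(r))\Rightarrow H^{p+q}(X,r)$ of \cite{BO} is contravariant for
flat maps. So Scholium~\ref{homotopy} gives
$H^*(X,r)\cong H^*(\Af^1_X,r)$ for $X$ smooth. The homotopy property
assumed in \cite[\S7]{BV} is therefore a consequence of the other
hypotheses made there.

\subsection{Statements without products}

Two preliminary theorems of \cite{BV} concern theories with no cup
product. One is the proto-decomposition of \cite[\S3]{BV}, which assumes
homotopy invariance. It is the step that Lemma~\ref{key} bypasses, and we
do not reprove it in that setting.

The other is the invariance theorem of \cite[\S2]{BV}, which we have not
needed. It has a short direct proof, for which we claim no novelty. Let
$f:Y\to X$ be a proper birational map of smooth connected schemes. By G1,
$\cH^q_X(r)$ and $f_*\cH^q_Y(r)$ are subsheaves of one constant sheaf,
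given by their common generic stalk. Pull-back maps the first into the
second, and the push-forward of G2 maps the second into the first. Both
maps are the identity at the generic point, so the two subsheaves are
equal. The same argument applies to the $K$-sheaves, with the resolution
of \cite{Q} and the push-forward of \cite[\S7]{GIL}.

\end{document}
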